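\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Half}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\Sp}{\operatorname{Sp}_2}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\FJ}{\operatorname{FJ}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
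\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Truncated Fourier Jacobi Expansions]{How many Jacobi forms characterize a paramodular form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F46, 11F50}
\keywords{Jacobi forms, Paramodular forms}

\begin{abstract}
A long enough finite sequence of Jacobi forms that satisfies the involution
condition begins the Fourier Jacobi expansion of a unique paramodular form.
We find the length required, up to absolute constants, for all levels~$N$ and
all weights~$k$ above an absolute bound. It is $k\max(\sqrt N,N/q)$, where $q$
is the least value of $\gcd(p^2,N)$ over the primes $p\mid N$. Thus the length
has order $k\sqrt N$ for prime level and $kN$ for even level. The upper bound
holds in every positive weight.
\end{abstract}
\maketitle

\section{Introduction}

The Fourier Jacobi coefficients of a paramodular form obey simple linear
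relations, and these relations are now known to characterize paramodular forms.
A computation, however, can handle only finitely many Jacobi forms.
In this article we determine the order of magnitude of the number needed.

The paramodular group $K(N)$ is the stabilizer in $\Sp(\Q)\subseteq
\operatorname{GL}_4(\Q)$ of the lattice of column vectors
$\Lambda=\Z\oplus\Z\oplus\Z\oplus N\Z$. It is normalized by
$\mu=\sm{-F_N'}00{F_N}$, where $F_N=\frac1{\sqrt N}\sm01{-N}0$ and $F_N'$ is its
transpose. Put $K(N)^+=\langle K(N),\mu\rangle$. For $\ep=\pm1$, let
$M_k(K(N))^\ep$ be the space of paramodular forms of weight~$k$ with
$f|\mu=\ep f$. With $e(z)=e^{2\pi iz}$ and $\xi=e(N\omega)$, such a form has the
Fourier Jacobi expansion
$$
f\sm\tau zz\omega=\sum_{m\ge0}\phi_m(\tau,z)\,\xi^m,\qquad
\phi_m=\sum_{n,r}c(n,r;\phi_m)\,e(n\tau+rz)\in J_{k,Nm},
$$
and its coefficients satisfy the involution condition
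\begin{equation}\label{inv}
c(n,r;\phi_m)=\ep\,c(m,-r;\phi_n).
\end{equation}

Ibukiyama, Poor and Yuen \cite{IPY}, extending a method that Aoki \cite{Aoki}
used for $N=1$, proved for $N\le4$ that every formal series of Jacobi forms
satisfying~\eqref{inv} comes from a paramodular form. Aoki, Ibukiyama and Poor
\cite{AIP} proved this for all~$N$. Convergence theorems for other groups, under
other hypotheses, are due to Bruinier \cite{Br}, Raum \cite{Raum}, Bruinier and
Raum \cite{BR15,BR24}, and Pollack \cite{Pol}. Our subject is the finite version
of the problem.

\begin{definition}
For $d\ge0$, set
$$
\MM_k(N)^\ep[d]=\Big\{(\phi_m)\in\prod_{m=0}^dJ_{k,Nm}:
\text{\eqref{inv} holds for all $r$ and all $0\le n,m\le d$}\Big\}.
$$
Let $\FJ_d:M_k(K(N))^\ep\to\MM_k(N)^\ep[d]$ send $f$ to $(\phi_0,\dots,\phi_d)$.
The {\rm depth} $d(k,N)$ is the least $d_0\ge0$ such that $\FJ_d$ is an
isomorphism for both signs~$\ep$ and all $d\ge d_0$.
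\end{definition}

By \cite[Corollary~1.2]{AIP} the depth is finite, but no bound for it is given
there. Its size turns out to depend on the small prime factors of the level. Set
$$
q=q(N)=\min_{p\mid N}\gcd(p^2,N),\qquad h=h(N)=\max\big(\sqrt N,\,N/q\big),
$$
where $p$ runs over primes and $q(1)=1$.

\begin{theorem}\label{Main}
There are absolute constants $c,C,k_0>0$ such that, for every level $N\ge1$,
\begin{align*}
d(k,N)&\le C\,k\,h(N)\qquad\text{for all $k\ge1$},\\
d(k,N)&\ge c\,k\,h(N)\qquad\ \text{for all $k\ge k_0$}.
\end{align*}
\end{theorem}

For $k\ge k_0$ the depth therefore has order $k\sqrt N$ when $N$ is prime,
$kN/p$ when $N$ is squarefree and composite with least prime factor~$p$, and
$kN$ when $N$ is even. Letting $d\to\infty$ recovers the main theorems of
\cite{IPY} and \cite{AIP} in positive weight. We use \cite{IPY} for $N\le3$ and
do not use \cite{AIP}.

In section~2 a dimension count relates every solution of length at least a
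constant times $k\sqrt N$ to a \emph{meromorphic} paramodular form.
Sections~3 and~4 exclude its poles by a maximum principle on the polar divisor.
The lower bound is proved in section~5, where we construct forms whose poles
cannot be detected from the first $kN/(60q)$ Fourier Jacobi coefficients.

\section{Aoki's Method for $N\ge4$}

Implied constants in this section are absolute. Let $J_{k,M}(m)$ consist of the
$\phi\in J_{k,M}$ with $c(n,r;\phi)=0$ for $n<m$. Following \cite{GSZ}, for
$\phi\ne0$ and $M\ge1$ put
$$
\ord(\phi,x)=\min\{n-rx+Mx^2: c(n,r;\phi)\ne0\}.
$$
This function of $x\in\R$ is continuous, even and of period one. Up to sign,
$c(n,r;\phi)$ depends only on $4Mn-r^2$ and $\pm r\bmod 2M$. Hence for
$0\le x\le\frac12$ the minimum is attained with $0\le r\le M$.
The use of torsion points in the next proof follows Aoki \cite{Aoki22}; see also
Li and Wang \cite{LW}.

\begin{lemma}\label{Mean}
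For $0\ne\phi\in J_{k,M}$ we have $\int_0^{1/2}\ord(\phi,x)\,dx\le k/24$.
\end{lemma}
\begin{proof}
Take a prime $p$ with $p^2-1>2M$. For $(x,y)$ representing a nonzero class in
$(\frac1p\Z/\Z)^2$, put $\phi_{x,y}(\tau)=e(Mx^2\tau)\phi(\tau,x\tau+y)$.
The group $\SL(\Z)$ permutes the functions $|\phi_{x,y}|(\im\tau)^{k/2}$
transitively. None vanishes identically, since for generic~$\tau$ the function
$\phi(\tau,\cdot)$ has only $2M$ zeros modulo periods \cite[Theorem~1.2]{EZ}.
So $\prod\phi_{x,y}^{12}/\Delta^{k(p^2-1)}$ is a nonzero holomorphic function
with invariant modulus. By the maximum principle it does not tend to zero at
$i\infty$. Thus $\sum_{x,y}\ord(\phi,x)\le k(p^2-1)/12$. Divide by $p^2$ and let
$p\to\infty$.
\end{proof}

In particular $\phi$ is determined by its coefficients with $0\le r\le M$ and
$n-r^2/4M\le k/12$, so that
\begin{equation}\label{crude}
\dim J_{k,M}\le(M+1)(k/12+1).
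\end{equation}
This also holds for $M=0$.

\begin{lemma}\label{Estimate}
Let $N\ge4$, $k,m\ge1$ and $m_0=k\sqrt N/8$. If $m>m_0$ then $J_{k,Nm}(m)=0$.
If $m\le m_0$ then
$$
\dim J_{k,Nm}(m)\le\frac{kNm}{12}\Big(1-\frac m{m_0}\Big)^2+O(Nm+k).
$$
\end{lemma}
\begin{proof}
Put $M=Nm$. Let $\psi$ be a piecewise quadratic $C^1$ function on $[0,\frac12]$
with $\psi'(0)\le0=\psi'(\frac12)$ and $\psi''\le2M$. For $0\le r\le M$ set
$\hat\psi(r)=\max_x(\psi(x)+rx-Mx^2)$. The maximum occurs at $x=0$ if
$r\le-\psi'(0)$, and otherwise where $r=2Mx-\psi'(x)$. This substitution and an
integration by parts give
\begin{equation}\label{area}
\int_0^M\Big(\hat\psi(r)-\frac{r^2}{4M}\Big)dr
=\int_0^{1/2}\Big(2M\psi+\frac12\psi'^2\Big)dx.
\end{equation}

First take $\psi_1(x)=m(1-\sqrt Nx)_+^2$, where $a_+=\max(a,0)$. Then
$\hat\psi_1(r)=\max(m,r^2/4M)$, and \eqref{area} equals $\frac43m^2\sqrt N$.
For $0\le r\le M$, a nonzero $\phi\in J_{k,M}(m)$ is supported on
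$n\ge\hat\psi_1(r)$, so $\ord(\phi,x)\ge\psi_1(x)$. Lemma~\ref{Mean} gives
$m/(3\sqrt N)\le k/24$, that is, $m\le m_0$.

For $m\le m_0$, put $b=(6m-k/2)_+$ and
$$
\psi_2(x)=\begin{cases}m(1-8mx/k)_+^2,&\text{if $m\ge k/4$,}\\
k/12+b(x^2-x+1/6),&\text{if $m<k/4$.}\end{cases}
$$
This function meets the conditions on~$\psi$. It is nonnegative and
$\psi_2(0)\ge m$, so $\hat\psi_2\ge\hat\psi_1$. Moreover
$$
\int_0^{1/2}\psi_2=\frac k{24},\qquad
\frac12\int_0^{1/2}\psi_2'^2\le\frac{16m^3}{3k}.
$$
The last relation is an equality for $m\ge k/4$. For $k/12<m<k/4$ its left side
is $b^2/12$, and $64m^3-kb^2=(4m-k)^2(4m-k/4)\ge0$.

If $\phi\ne0$ had $c(n,r;\phi)=0$ whenever $0\le r\le M$ and
$n\le\hat\psi_2(r)$, then $\ord(\phi,x)>\psi_2(x)$, contrary to
Lemma~\ref{Mean}. Therefore
$\dim J_{k,M}(m)\le\sum_{r=0}^M(\hat\psi_2(r)-\hat\psi_1(r)+1)$.
Both $\hat\psi_i$ are monotone and $O(M+k)$. By \eqref{area} the sum is at most
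$$
\frac{kNm}{12}+\frac{16m^3}{3k}-\frac43m^2\sqrt N+O(M+k),
$$
which is the stated bound.
\end{proof}

\begin{corollary}\label{Upper}
Let $N\ge4$ and $k\ge1$. A nonzero element of $\MM_k(N)^\ep[d]$ or of
$M_k(K(N))^\ep$ has $\phi_m\ne0$ for some $m\le k\sqrt N/8$. For all~$d$,
$$
\dim\MM_k(N)^\ep[d]\le\frac{k^3N^2}{9216}+O(k^2N^2).
$$
\end{corollary}
\begin{proof}
As in \cite{Aoki,IPY}, condition~\eqref{inv} puts the first nonzero $\phi_m$ in
$J_{k,Nm}(m)$. Sum the bounds of Lemma~\ref{Estimate}, using
$\int_0^{m_0}m(1-m/m_0)^2dm=m_0^2/12$.
\end{proof}

This bound is less than twice the true dimension for large~$k$, uniformly in the
level, as we now show.

\begin{lemma}\label{Lower}
There is an absolute $k_1$ such that $\dim S_k(K(N))^\ep\ge k^3N^2/18000$ for
all $k\ge k_1$, $N\ge2$ and $\ep=\pm1$.
\end{lemma}
\begin{proof}
Let $G=\Sp(\R)/\{\pm1\}$ and $\Gamma=K(N)^+/\{\pm1\}$. Let $\chi$ be the
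character of $\Gamma$ that is trivial on $K(N)$ and has $\chi(\mu)=\ep$.
We use three known results.

By Godement \cite{God}, for large $k$ the dimension is the integral over
$\Gamma\backslash\Half_2$ of the diagonal of the reproducing kernel,
$$
B(\Omega)=a_k\sum_{\gamma\in\Gamma}\chi(\gamma)\beta(\gamma,\Omega)^k\ge0,\qquad
\beta(\gamma,\Omega)=\frac{\det\im\Omega}
{j(\gamma,\Omega)\det\big((\gamma\Omega-\bar\Omega)/2i\big)}.
$$
Here $j$ is the usual factor of automorphy and
$a_k\vol(\Sp(\Z)\backslash\Half_2)\sim k^3/8640$.
By \cite[\S3.5]{GHS}, the covolume of $K(N)$ is $N^2\prod_{p\mid N}(1+p^{-2})$
times that of $\Sp(\Z)$, and $\Gamma$ has half this covolume.
By Gelander's theorem \cite{Gel}, there is an open neighborhood $U$ of $1$
in~$G$ such that, for every lattice $\Gamma\subseteq G$, we have
$g^{-1}\Gamma g\cap U=\{1\}$ for a set of $g\in\Gamma\backslash G$ of
probability at least $0.99$.

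We have $|\beta|\le1$, with equality only if $\gamma\Omega=\Omega$, and $|\beta|$
decays exponentially in the distance from $\Omega$ to $\gamma\Omega$. Fix a ball
$\mathcal B\subseteq\Half_2$ and let $I_k(\gamma)$ be the mean of
$|\beta(\gamma,\cdot)|^k$ over it. By Dini's theorem $I_k\to0$ uniformly on
compact subsets of $G\setminus U$. In a subgroup meeting $U$ trivially, the
number of elements that move the center of $\mathcal B$ by at most~$R$ is
$e^{O(R+1)}$, by comparison of volumes. Hence
$\sum_{\gamma\ne1}I_k(\gamma)\le0.01$ for all such subgroups once $k$ exceeds an
absolute constant. The mean of $B$ over $g\mathcal B$ is then at least $0.99a_k$
with probability at least $0.99$. Averaging over~$g$, the dimension is at least
$0.98\,a_k\vol(\Gamma\backslash\Half_2)$. Finally, $0.98/17280>1/18000$.
\end{proof}

Dimensions are compared in \cite{BR15} and \cite{AIP} to prove that formal series
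are algebraic over the ring of modular forms. The constants above give an
equation of degree one. For $\Phi\in\MM_k(N)^\ep[d]$, let
$F=\sum_{m=0}^d\phi_m\xi^m$, a holomorphic function on~$\Half_2$.

\begin{proposition}\label{Quotient}
There is an absolute integer $A\ge2$ with the following property. Let $N\ge4$,
$k\ge1$, $l=Ak$ and $d\ge l\sqrt N/8$. For each $\Phi\in\MM_k(N)^\ep[d]$ there
are $G_0\in M_l(K(N))^\ep$ and $0\ne G_1\in M_{l-k}(K(N))^+$ with
$G_0-G_1F=O(\xi^{d+1})$.
\end{proposition}
\begin{proof}
A Fourier coefficient of a product with $n,m\le d$ involves only such
coefficients of the factors. So truncating $G_0-G_1F$ defines a linear map
$$
M_l(K(N))^\ep\oplus M_{l-k}(K(N))^+\to\MM_l(N)^\ep[d].
$$
Since $2/18000>1/9216$, Corollary~\ref{Upper} and Lemma~\ref{Lower} give a
nonzero element of the kernel when $A$ is large. If its component $G_1$ were
zero, Corollary~\ref{Upper} would force $G_0=0$.
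\end{proof}

\section{Short Vectors and the Standard Cusp}

Let $\langle\ ,\ \rangle$ be the symplectic form on $\R^4$ with
$\langle e_1,e_3\rangle=\langle e_2,e_4\rangle=1$, and let $\Lambda^*$ be the
dual of~$\Lambda$. Put $\Lambda'=\mu\Lambda=\sqrt N\Lambda^*$. Each
$\Omega=X+iY\in\Half_2$ gives a Euclidean norm on~$\R^4$, determined by the rules
that $|\cdot|_{iI}$ is the usual norm and
$|\gamma v|_{\gamma\Omega}=|v|_\Omega$ for $\gamma\in\Sp(\R)$. We usually omit the
subscript. Both $\Lambda$ and $\Lambda'$ have covolume~$N$, the functional
$\langle v,\cdot\rangle$ has norm $|v|$, and the Gram matrix of $e_1,e_2$
is~$Y^{-1}$. For $v_\infty=e_2/\sqrt N$ we thus have
\begin{equation}\label{height}
|v_\infty|^{-2}=N\big(\im\omega-(\im z)^2/\im\tau\big).
\end{equation}

Let $L$ be $\Lambda$ or $\Lambda'$. Call $v\in L$ \emph{standard} if
$\langle v,L\rangle=\Z$, and \emph{singular at}~$p$ if
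$\langle v,L\rangle\subseteq p\Z$. For $p\mid N$ the singular vectors form a
plane in $L/pL$. A primitive vector that is singular at no $p\mid N$ is standard.
By splitting off a hyperbolic plane one sees that the standard vectors of
$\Lambda$ and $\Lambda'$ together form the orbit $K(N)^+v_\infty$.

Put $\rho=N/h=\min(q,\sqrt N)$. For $H\ge h$, define the $K(N)^+$-invariant set
$$
S=\{v/\sqrt\rho: v\text{ primitive in $\Lambda$ or in $\Lambda'$}\}\cup
\{v/\sqrt H: v\text{ standard}\}.
$$
Given $\Omega$ and $s\in S$, write any vector as $s'=xs+s'_\perp$, with
$s'_\perp$ perpendicular to~$s$ for $|\cdot|_\Omega$. Call $s'\in S$ a
\emph{partner} of~$s$ if $\langle s,s'\rangle=0$ and $|x|\le\frac14$.

\begin{lemma}\label{Short}
For each $\eta>0$ there is $C_1=C_1(\eta)\ge1$ such that the following hold for
$H=C_1h$, all~$N$ and all~$\Omega$.
\begin{enumerate}
\item[(a)] Some $s\in S$ has $|s|^2\le\eta$.
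\item[(b)] Every $s\in S$ has a partner with $|s'_\perp|^2\le\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Implied constants depend only on~$\eta$. Let $N$ have $\nu$ distinct prime
factors and put $g=4^\nu+1$. Then
\begin{equation}\label{gbound}
g^6\ll N/\rho^2=h^2/N.
\end{equation}
For $\nu\le2$ this holds because $\rho^2\le N$. For $\nu\ge3$ we have
$\rho^3\le N$ and $g^6\ll N^{1/3}$.

If $a$ and $b$ are not both singular at~$p$, then $a+jb$ is singular at $p$ for
at most one class $j\bmod p$. By inclusion and exclusion, at least
$g2^{-\nu}-2^\nu>0$ integers $0\le j<g$ avoid all these classes for $p\mid N$.
Now let $u_1,\dots,u_r$, with $r=2$ or~$3$ and in order of increasing length, be
part of a basis of $\Lambda$ or~$\Lambda'$. Suppose there is no $p\mid N$ at
which all of them are singular; this is automatic for $r=3$. Applying the sieve
$r-1$ times and passing to a primitive vector, we find in their span
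\begin{equation}\label{sieve}
\text{a standard vector $u$ with }|u|^2\ll|u_r|^2+g^2|u_{r-1}|^2.
\end{equation}
Below we use Minkowski reduced bases, for which $\prod|u_i|$ is comparable to the
covolume.

(a) Take a reduced basis of~$\Lambda$. We may assume $|u_1|^2>\eta\rho$. Then
$|u_3|^2\ll N/\rho=h$ and $|u_2|^6\ll N^2/\rho$, so $g^2|u_2|^2\ll h$
by~\eqref{gbound}. Now \eqref{sieve} gives a standard $u$ with $|u|^2\ll h$, and
$|u|^2\le\eta H$ for large~$C_1$.

(b) Rescale the direction of $s$ and, inversely, the direction that is
perpendicular to the hyperplane $\langle s,\cdot\rangle=0$. This is a symplectic
change of metric and leaves $x$ and $|s'_\perp|$ unchanged on that hyperplane.
We may therefore assume $|s|^2=16\eta$. It then suffices to find $s'\in S$ with
$\langle s,s'\rangle=0$ and $|s'|^2\le\eta$.

Using $\mu$, assume that $s$ comes from a primitive $v\in\Lambda$. Since
$\langle v,\Lambda'\rangle=\sqrt N\Z$, the rank three lattice
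$\{u\in\Lambda':\langle v,u\rangle=0\}$ has covolume $\sqrt N|v|$. Take a reduced
basis of it. Again we may assume $|u_1|^2>\eta\rho$.

If $s=v/\sqrt\rho$, the covolume is $\ll\sqrt{N\rho}$. Hence $|u_3|^2\ll h$ and
$g^2|u_2|^2\ll g^2\sqrt N\ll h$, and we finish as in~(a).

If $s=v/\sqrt H$ with $v$ standard, the covolume is $\ll\sqrt{NH}$. Hence
$$
|u_2|^2\ll\sqrt{hH},\qquad
g^2|u_1|^2\ll(g^6NH)^{1/3}\ll(h^2H)^{1/3}\le\sqrt{hH}.
$$
The singular plane in $\Lambda'/p\Lambda'$ is the image of $\sqrt N\Lambda$.
As $v$ is standard, $\langle v,\cdot\rangle/\sqrt N$ is nonzero modulo $p$ on
this plane. So $u_1$ and $u_2$ are not both singular at~$p$. By \eqref{sieve}
with $r=2$, their span contains a standard $u$ with
$|u|^2\ll\sqrt{hH}=H/\sqrt{C_1}$, and $|u|^2\le\eta H$ for large~$C_1$.
\end{proof}

\section{Removing the Poles}

Fix the absolute constants $\alpha=1/480$, $t_0=21/\alpha$ and $\eta=1/(9t_0)$,
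and take $H=C_1(\eta)h$ and $S$ as in Lemma~\ref{Short}. For a function $R$ of
weight~$w$, write $\|R\|=|R|(\det Y)^{w/2}$. In this section implied constants may
depend on the level and on the forms involved, but not on $\Omega$ or on the
vectors. The next argument is in the spirit of the pseudoconcavity method of
Andreotti and Grauert \cite{AG}, but it takes place on an arbitrary hypersurface.

\begin{proposition}\label{Max}
Let $Z\subseteq\Half_2$ be a $K(N)^+$-invariant analytic hypersurface and let
$\GG\in M_\kappa(K(N))^\pm$ with $\kappa>0$. Suppose that
\begin{equation}\label{decay}
\|\GG(\Omega)\|^{1/\kappa}\ll\exp\big(-\alpha|s|_\Omega^{-2}\big)
\quad\text{for all $\Omega\in Z$ and $s\in S$.}
\end{equation}
Then $\GG$ vanishes on~$Z$.
\end{proposition}
\begin{proof}
Suppose not. For $\Omega\in Z$, $s\in S$ and a partner~$s'$, put $t=|s|^{-2}$ and
$y=|s'_\perp|^{-2}$. Call the triple $(\Omega,s,s')$ admissible if $t\ge t_0$ and
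$t_0\le y\le16t$. On admissible triples consider the $K(N)^+$-invariant function
$$
\Psi=\frac1\kappa\log\|\GG(\Omega)\|+\varphi(t,y),\qquad
\varphi(t,y)=\frac{4t+y}{t_0}-\log\frac{ty}{t_0^2}.
$$
Let $t^*(\Omega)=\max_{s\in S}|s|^{-2}$, so that $t^*\ge9t_0$ by
Lemma~\ref{Short}(a). If $s$ is shortest, its partner from Lemma~\ref{Short}(b)
has $y\ge9t_0$ and $1/t^*\le|s'|^2\le1/(16t^*)+1/y$. Thus $y\le2t^*$, and over
every $\Omega\in Z$ there is an admissible triple with
\begin{equation}\label{best}
\varphi\ge4\theta-\log(2\theta^2)>\tfrac52\theta,\qquad\theta=t^*/t_0\ge9.
\end{equation}

Every admissible triple has $\varphi\le20t^*/t_0$, so \eqref{decay} gives
$\Psi\le-t^*/t_0+O(1)$. By Mahler's criterion, the set where $t^*$ is at most a
given constant is compact modulo $K(N)$. Only finitely many pairs $(s,s')$ are
admissible over a compact set. Hence $\Psi$ attains a finite maximum, say at
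$(\Omega_0,s,s')$.

At this maximum $t^*<8t$, since otherwise $\varphi\le20t/t_0\le\frac52\theta$,
contrary to~\eqref{best}. In particular $t>t_0$. Also, every partner of $s$ has
$y<16t$, since one with $16t\le y\le\infty$ would have $|s'|^2\le1/(8t)$. So the
partner from Lemma~\ref{Short}(b) is admissible. As $\varphi$ is strictly
increasing in $y\ge t_0$, the maximum has $y\ge9t_0$. All the inequalities on $t$
and $y$ in the definition of admissibility are therefore strict.

Change coordinates by an element of $\Sp(\R)$ so that $s=e_2$ and
$s'_\perp=e_1$. Then $\im\Omega_0$ is diagonal, so the entry $z_0$ of $\Omega_0$
is real. On the slice $z=z_0$ the number $x$ is constant, $t=\im\omega$ and
$y=\im\tau$. The slice meets $Z$ in dimension at least one, so there is a
nonconstant holomorphic disc through $\Omega_0$ in the intersection. Near
$\Omega_0$ its points give admissible triples, and on it
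$$
\Psi=\frac1\kappa\log|\GG|+\frac{4\im\omega+\im\tau}{t_0}
-\frac12\log\im\omega-\frac12\log\im\tau+\text{constant}.
$$
The first two terms are harmonic near~$\Omega_0$. The rest is subharmonic and
not harmonic. Such a function has no local maximum, a contradiction.
\end{proof}

To verify \eqref{decay} we use the Schwarz lemma in the variable~$\xi$. Let
$t=|v_\infty|^{-2}$, as in~\eqref{height}. If a holomorphic function $R$ of
weight $w$ on $\Half_2$ is a power series in $\xi$ that is $O(\xi^D)$, and if
$\|R\|$ is bounded on $t=1$, then
\begin{equation}\label{schwarz}
\|R\|\ll t^{w/2}e^{-2\pi Dt}\qquad\text{for $t\ge1$.}
\end{equation}
The other cusps are handled by the next lemma, and this is where $q$ enters.

\begin{lemma}\label{Aux}
Given $\Omega_1\in\Half_2$, there are $n\ge1$ and $E\in S_{60n}(K(N))$, nonzero at
$\Omega_1$ and at $\mu\Omega_1$, such that $\|E\|\ll\exp(-\frac12nq|v|^{-2})$ for
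all primitive $v\in\Lambda$ that are not standard.
\end{lemma}
\begin{proof}
Write $N=N_0^2M$ with $M$ squarefree. The lattice
$$
\Lambda^\sharp=\Lambda+(N/N_0)\Lambda^*
=\Z\oplus N_0^{-1}\Z\oplus\Z\oplus(N/N_0)\Z
$$
is $K(N)$-stable, and its dual modulo itself is $(\Z/M)^2$. The self-dual
lattices containing it correspond to choices of a line in $(\Z/p)^2$ for each
$p\mid M$. Write them as $\gamma_i\Z^4$ with $\gamma_i\in\Sp(\Q)$ and
$1\le i\le n$. They are permuted by $K(N)$.

Igusa's cusp forms $\chi_{10}$ and $\chi_{12}$ have no common zero: the first
vanishes only on the translates of $z=0$, where the second is a nonzero multiple
of $\Delta(\tau)\Delta(\omega)$, see \cite{Igusa}. For a general linear
combination $\chi$ of $\chi_{10}^6$ and $\chi_{12}^5$, the cusp form
$E=\prod_i\chi|\gamma_i^{-1}$ is thus nonzero at the two given points.
By \eqref{schwarz} in level one, $\|\chi|\gamma_i^{-1}\|\ll\exp(-|u|^{-2})$ for
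all nonzero $u\in\gamma_i\Z^4$.

Let $v$ be singular at $p\mid N$, which means that $p$ divides its first and
third entries. If $p^2\mid N$, then $v/p\in\Lambda^\sharp$ lies in all $n$
lattices, and $p^2\ge q$. Otherwise $v/p$ is in the dual of $\Lambda^\sharp$ and
lies in at least $n/(p+1)$ of them, and $p^2/(p+1)\ge p/2\ge q/2$. Take $u=v/p$ in
those factors; the remaining factors are bounded.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Main}]
First let $N\ge4$, $l=Ak$ and $d\ge l(H+\sqrt N/8)$. The map $\FJ_d$ injects by
Corollary~\ref{Upper}. Given $\Phi\in\MM_k(N)^\ep[d]$, take $G_0,G_1$ from
Proposition~\ref{Quotient} and put $f=G_0/G_1$. Note that $G_1$ has order at most
$l\sqrt N/8$ in~$\xi$.

Suppose that $f$ has a pole. The divisor of $G_1$ has finitely many components
$\mathcal C$ modulo $K(N)$. Let $a/b\in(0,1]$, with $a,b$ positive integers, be
the maximum of $-\ord_{\mathcal C}f/\ord_{\mathcal C}G_1$. Let $Z$ be the union
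of the components that attain it; it is $K(N)^+$-invariant. Then $G=f^bG_1^a$ is
a holomorphic paramodular form of weight $w\le bl$, and $G(\Omega_1)\ne0$ for
some $\Omega_1\in Z$. The forms $f^{b-i}G_1^a$ with $1\le i\le b$ are holomorphic
and vanish on~$Z$. Hence
$$
R=(f-F)^bG_1^a
$$
is a polynomial in $F$ whose coefficients are holomorphic paramodular forms, and
$R=G$ on~$Z$. From $RG_1^{b-a}=(G_0-G_1F)^b$ we see that the order of $R$ in $\xi$
is at least $b(d-l\sqrt N/8)\ge wH$.

Take $E$ from Lemma~\ref{Aux} and set
$$
\GG=G^{120n}(E\cdot E|\mu)^w,\qquad\RR=R^{120n}(E\cdot E|\mu)^w.
$$
Both have weight $\kappa=240nw$, they agree on~$Z$, and $\RR$ has order at least
$\kappa H/2$ in~$\xi$. We claim that $\|\RR\|$ is bounded on $t=1$. By invariance
under the Jacobi group, we may assume $\im\tau\ge\sqrt3/2$ and
$|\im z|\le\im\tau$. Then $Y$ is bounded below by a fixed positive multiple of
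the identity. There $F$ and the coefficients of the polynomial are bounded,
because their Fourier series have semidefinite support, while the cusp form $E$
decays exponentially in $\tr Y$. This proves the claim.

By \eqref{schwarz}, and because the cusp form $\GG$ has bounded norm, we get
$\|\GG\|^{1/\kappa}\ll\exp(-H|v_\infty|^{-2})$ on~$Z$. By invariance the same
holds for every standard vector. Since $H\ge\rho$, this gives \eqref{decay} for
all $s$ that come from standard vectors. For the other primitive $v\in\Lambda$,
the cusp form $\GG/E^w$ has bounded norm, so Lemma~\ref{Aux} gives
$\|\GG\|^{1/\kappa}\ll\exp(-q|v|^{-2}/480)$. The involution $\mu$ transfers this
to~$\Lambda'$. As $q\ge\rho$, condition \eqref{decay} holds, and
Proposition~\ref{Max} contradicts $\GG(\Omega_1)\ne0$.

So $f\in M_k(K(N))^\ep$. The order of $f-F$ in $\xi$ exceeds
$d-l\sqrt N/8>k\sqrt N/8$. Corollary~\ref{Upper}, applied to $\FJ_d(f)-\Phi$,
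now gives $\FJ_d(f)=\Phi$.

Finally let $N\le3$, and define $\delta\in\{0,1\}$ by $(-1)^\delta=(-1)^k\ep$.
By~\eqref{inv}, the first nonzero $\phi_j$ of an element of $\MM_k(N)^\ep[d]$
lies in $J_{k,Nj}(j+\delta)$. It is shown in \cite[\S3]{IPY} that $J_{k,M}(j)=0$
for $12j>k+2M$ and that, unless $(N,\ep)=(1,-1)$,
$$
\dim M_k(K(N))^\ep=\sum_{j\ge0}\dim J_{k,Nj}(j+\delta).
$$
In those cases $\FJ_d$ is therefore an isomorphism for $d\ge k/6$. If
$(N,\ep)=(1,-1)$, a nonzero $\Phi$ has a nonzero coefficient at a matrix
$\sm n{r/2}{r/2}m$ with entries $O(k)$. The involution, composed with a
translation symmetry of Jacobi forms, acts on these matrices with order three and
multiplies coefficients by~$-1$. This is impossible once $d$ exceeds a constant
times~$k$, so both spaces are zero.
\end{proof}

\section{An Example: Long Solutions That Are Not Paramodular}

\begin{proposition}\label{Example}
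There are absolute constants $k_0$ and $C_2>1$ with the following property. If
$k\ge k_0$, $q\le\sqrt N/C_2$ and $d=\lfloor kN/(60q)\rfloor$, then $\FJ_d$ fails
to be surjective for at least one sign~$\ep$.
\end{proposition}
\begin{proof}
\emph{A Humbert surface.} Let $q=\gcd(p^2,N)$ with $p\mid N$. Choose integers
$i,j$ with $p^2i+Nj=q$ and $p\nmid j$; if $p^2\mid N$ take $j=1$. The vectors
$pe_1+e_2$ and $pie_3+Nje_4$ span a primitive sublattice $P\subseteq\Lambda$ of
symplectic area~$q$, and $\langle P,\Lambda\rangle\subseteq p\Z$. Let $V_1=\R P$
and let $V_2$ be its symplectic complement. Let $L_1=(\sqrt N/q)P$ be the
projection of $\Lambda'$ to~$V_1$, and $L_2$ the projection of $\Lambda$
to~$V_2$. Both have area $N/q$.

No standard vector lies in $V_1$ or~$V_2$. Indeed, $\Lambda\cap V_1=P$ is
singular at~$p$. The lattice $\Lambda\cap V_2\subseteq L_2$ pairs with $\Lambda$
into $(N/q)\Z$, and likewise $\Lambda'\cap V_1$ with~$\Lambda'$. If
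$\sqrt N(x_1,x_2/N,x_3,x_4)\in\Lambda'\cap V_2$, then $px_3+x_4=pix_1+jx_2=0$, so
$p$ divides $x_2$ and $x_4$ and the vector is singular at~$p$. Thus every
standard vector has a nonzero projection in $L_1$ or in~$L_2$.

Let $Z_0$ be the surface of those $\Omega$ for which $V_1$ and $V_2$ are
perpendicular. Identify it with $\Half_1\times\Half_1$ by symplectic coordinates
in which $L_1$ and $L_2$ both become $\sqrt{N/q}\,\Z^2$. Its stabilizer
$\Gamma_0$ in $K(N)$ cannot exchange $V_1$ and $V_2$, because $\Lambda\cap V_2$
has area at least $N/q>q$. The projection of $\Lambda$ to $V_1$ lies in $(p/q)P$,
so multiplication by $q/p$ carries both projections of $\Lambda$ into~$\Lambda$.
It follows that
\begin{equation}\label{stab}
\Gamma(q/p)\times\Gamma(q/p)\subseteq\Gamma_0\subseteq\SL(\Z)\times\SL(\Z).
\end{equation}

\emph{A form with poles.} For now let $k$ be odd and large, and put
$D=kN/(13q)$. Choose a nonzero $g_0\in S_{k-1}(\SL(\Z))$ of order greater than
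$k/13$ at infinity. Then $\|g_0\|\ll\exp(-2\pi\frac k{13}|u|^{-2})$ for nonzero
$u\in\Z^2$. So $g=g_0(\tau_1)g_0(\tau_2)$ satisfies, on~$Z_0$,
\begin{equation}\label{res}
\|g\|\ll\exp\big(-2\pi D|v|^{-2}\big)\qquad\text{for all standard $v$.}
\end{equation}

Use a bounded model $\{W=(w_{ab}):I-W\bar W>0\}$ of $\Half_2$ in which $Z_0$ is
$w_{12}=0$. For a polynomial~$Q$, the function $Q(w_{11},w_{22})/w_{12}$ is
integrable against $\det(I-W\bar W)^{k/2-3}$. Its Poincar\'e series $f_1$ of
weight $k$ for $K(N)$ therefore converges in~$L^1$. The translates of $Z_0$ are
locally finite, so after multiplication by a local equation of their union the
series converges locally uniformly. Thus $f_1$ is meromorphic, has at most simple
poles along $K(N)Z_0$, and has $\|f_1\|$ integrable modulo $K(N)$.

The residue of $f_1$ along $Z_0$ is the Poincar\'e series of $Q$ for $\Gamma_0$
in weight $(k-1,k-1)$. Every cusp form for $\Gamma_0$ is such a series, since a
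cusp form orthogonal to all of them has vanishing Taylor series. Choose $Q$ so
that the residue is~$g$. Then choose $\ep$ so that $f=f_1+\ep f_1|\mu$ has a pole
along~$Z_0$. All poles of $f$ lie on $K(N)^+Z_0$, and all its residues
satisfy~\eqref{res}.

\emph{Its Fourier coefficients.} We compare Fourier expansions in different
chambers, as for the singular forms of Borcherds \cite{Bor}. The translates of
$Z_0$ have equations $a\det\Omega+\tr(B\Omega)+b=0$, where $(a,B,b)$ lies in a
fixed lattice and $ab-\det B$ is a fixed number $\Delta_0>0$. If $a\ne0$, the
equation reads $\det(a\Omega+\operatorname{adj}B)=-\Delta_0$ and implies
$a^2\det Y\le\Delta_0$. So for large $\det Y$, which we now assume, poles occur
only over the \emph{walls} $\tr(BY)=0$ that have $a=0$.

For these, $B_{22}\ne0$. Otherwise the surface would be stable under the real
translations of~$\omega$, which are the transvections along~$v_\infty$, and some
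standard vector would lie in $V_1$ or~$V_2$. Write
$Y=y\sm1xx{x^2}+\diag(0,t/N)$, so that $t=|v_\infty|^{-2}$. A wall is then given by
$$
t/(Ny)=\Delta_0/B_{22}^2-(x+B_{12}/B_{22})^2.
$$
Hence the walls are locally finite and $t/y$ is bounded on their union. For large
$t/y$ we get a Laurent expansion $f=\sum_{m\in\Z}\phi_m\xi^m$. The $\phi_m$ are
holomorphic on $\Half_1\times\C$ and transform like Jacobi forms of weight $k$
and index~$Nm$.

For $T=\sm n{r/2}{r/2}{Nm}$ and $Y$ off the walls, let $a(T;Y)$ be the mean of
$f(\Omega)e(-\tr T\Omega)$ over $\im\Omega=Y$. It is locally constant in~$Y$, is
unchanged by $Y\mapsto\lambda Y$ for $\lambda\ge1$, and equals $c(n,r;\phi_m)$
for large $t/y$. By the residue theorem, its jump at a general point $Y$ of a
wall is a finite sum of integrals of a residue of~$f$ times $e(-\tr T\Omega)$,
taken over real two dimensional tori with imaginary part~$Y$. Compute the same
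jump at $\lambda Y$, apply~\eqref{res}, and let $\lambda\to\infty$. We find that
there is no jump wherever
\begin{equation}\label{nojump}
\tr(TY)<D\max\big(|e_1|^{-2},|v_\infty|^{-2}\big).
\end{equation}
This condition is open, so a path on which it holds may be moved slightly to
cross walls only at general points.

Suppose that $m<D$ and that $T$ is not positive semidefinite. Choose $x$ with
$n+rx+Nmx^2<0$, put $Y_t=\sm1xx{x^2}+\diag(0,t/N)$, and choose $t_1>0$ with
$\tr(TY_{t_1})<0$. Every $Y_t$ satisfies~\eqref{nojump}. Hence for large $\lambda$
we have $c(n,r;\phi_m)=a(T;Y)$ for almost all $Y$ in a unit box about
$\lambda Y_{t_1}$. Take the part of $\Half_2$ over this box with $X$ in a fixed
period box. It lies within distance $O(\log\lambda)$ of a fixed point, so it
covers $K(N)\backslash\Half_2$ at most $\lambda^{O(1)}$ times. Averaging over it
and using the integrability of $\|f\|$ gives
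$$
c(n,r;\phi_m)\ll\lambda^{O(1)}e^{2\pi\lambda\tr(TY_{t_1})}\longrightarrow0.
$$
Thus $\phi_m=0$ for $m<0$, and $\phi_m\in J_{k,Nm}$ for $0\le m<D$.

Next suppose that $n,m\ge0$ and $n+m<D$. Then \eqref{nojump} holds at every
$Y=\diag(y_1,y_2/N)$, where it reads $ny_1+my_2<D\max(y_1,y_2)$. For large
$y_2/y_1$ we have $a(T;Y)=c(n,r;\phi_m)$. For large $y_1/y_2$, the equation
$f|\mu=\ep f$ gives $a(T;Y)=\ep\,c(m,-r;\phi_n)$. So \eqref{inv} holds, and
$(\phi_0,\dots,\phi_d)\in\MM_k(N)^\ep[d]$ whenever $2d<D$.

\emph{Conclusion.} For even $k$, let $f$ be a product of two such forms of odd
weights at least $k/2-1$, and let $\ep$ be the product of their signs. In either
parity, $f$ has a pole along~$Z_0$ and at most double poles along $K(N)^+Z_0$.
For $d=\lfloor kN/(60q)\rfloor$ and large $k_0$, its truncation $\Phi$ lies in
$\MM_k(N)^\ep[d]$.

By \eqref{stab}, the restrictions to $Z_0$ of paramodular forms of weight $k_2$
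span a space of dimension $O(k_2^2(q/p)^6)$, with an absolute constant, and
$(q/p)^6\le q^3\le N^{3/2}$. By Lemma~\ref{Lower} there are an absolute $k_2$ and
a nonzero $E\in S_{k_2}(K(N))$ that vanishes on~$Z_0$. If $\Phi=\FJ_d(f_0)$, then
$(f-f_0)(E\cdot E|\mu)^2$ is a nonzero element of $M_{k+4k_2}(K(N))^\ep$ and is
$O(\xi^{d+1})$. Corollary~\ref{Upper} gives
$$
\frac{C_2k\sqrt N}{60}\le\frac{kN}{60q}<d+1\le\frac{(k+4k_2)\sqrt N}8,
$$
which is false for large~$C_2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{Main}]
Put $d=d(k,N)$. Since $\FJ_d$ injects, Lemma~\ref{Lower} and \eqref{crude} give
$k^3N^2\ll kN(d+1)^2$, with an absolute constant. For $N=1$, use the generating
function in \cite[\S3]{IPY} in place of Lemma~\ref{Lower}. Hence $d\gg k\sqrt N$
for $k\ge k_0$, after enlarging~$k_0$. This suffices if $q>\sqrt N/C_2$.
Otherwise Proposition~\ref{Example} gives $d>kN/(60q)=kh/60$.
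\end{proof}

\section{Final Remarks}

The two ways in which $\FJ_d$ can fail to be an isomorphism have different
scales. For every $N\ge4$ it injects once $d\ge\lfloor k\sqrt N/8\rfloor$, to be
compared with the bound $kN/6$ in \cite{AIP}. For example, Lemma~\ref{Estimate}
gives $J_{4,31j}(j)=0$ for all $j\ge3$; for cusp forms this was checked by
computer up to $j=20$ in \cite{IPY}. For even level, on the other hand,
surjectivity can fail at a length that is larger by a factor of order~$\sqrt N$.

Two questions remain. The constants in Theorem~\ref{Main} are absolute, but we
have not computed them, and numerical values would require an explicit form of
Lemma~\ref{Lower}. Also, the lower bound is proved only for $k\ge k_0$. In weight
two we know that a length $O(h(N))$ is sufficient, but not whether it is
necessary.

\end{document}
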